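\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\inc}{\subseteq}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title[Gr\"obner bases in an unbounded number of variables]{Gr\"obner Bases in an Unbounded Number of Variables and the Sharpness of Lex Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix degrees $d_1,\ldots,d_n\geq 2$. Let $\Gamma_t$ be the largest number of elements of degree at most $t$ in a reduced Gr\"obner basis of an ideal generated by forms of these degrees, with no restriction on the number of variables or on the monomial order. Lex ideals give a bound for $\Gamma_t$, which for two quadrics grows like the Hamilton numbers, that is, doubly exponentially. We study when such growth really occurs. It occurs for three cubics, and for all but finitely many lists with $n\geq2$ that contain a degree larger than two. In fact, the leading monomials of a Gr\"obner basis of any $m$ quadrics can be embedded among those of a regular sequence of three cubics, with a degree shift of optimal order $\log\log m$. It never occurs for quadrics: there $\Gamma_t\leq (n+1)^{t^3}$, while $\Gamma_t\geq n^{ct^2}$ for $n\geq38$ and $t\geq6$. For two quadrics, $\Gamma_t\leq4$.
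\end{abstract}

\subjclass[2020]{Primary 13P10, 13D40; Secondary 13D02}
\keywords{polynomial ring, form, Gr\"obner basis, initial ideal, lex ideal, regular sequence, Hamilton numbers}

\maketitle

\section{Introduction}\label{intro}

Many invariants of an ideal generated by $n$ forms of given degrees can be bounded independently of the number of variables. The basic example is projective dimension, by the solution of Stillman's conjecture \cite{AH2, DLL, ESS}; see \cite{AH1, CLM, GMM} and their references for explicit bounds. By \cite{DLL}, even the size of the reduced Gr\"obner basis is bounded, provided that the coordinates are general and the order is reverse lexicographic. This paper is about what happens for arbitrary coordinates and arbitrary monomial orders.

Ananyan and Hochster \cite{AH3} took up this problem with the aim of bounding Gr\"obner basis calculations for all ideals of a given \emph{shape}, meaning with given graded Betti numbers. By Macaulay's theorem \cite{Mac}, no initial ideal of $I$ has more minimal generators in any degree than the lex ideal with the same Hilbert function. They show that the number of generators of degree at most $t$ of this lex ideal stabilizes, at a value $b_t(I)$, as variables are adjoined, and they compute $b_t(I)$ recursively. (For related degreewise finiteness results, see \cite{Sn}.) For a regular sequence of two quadrics the values for $t\geq2$ are
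$$2,\ 3,\ 4,\ 6,\ 12,\ 48,\ 924,\ 409620,\ \ldots,$$
which from the second term on exceed the Hamilton numbers by one and grow doubly exponentially. However, the lex ideal need not be an initial ideal of any ideal of the given shape. It was therefore left open whether a Gr\"obner basis is ever so large. We shall see that the answer is yes for cubics and no for quadrics.

To make this precise, fix an arbitrary field $K$. For a homogeneous ideal $I$ in a polynomial ring over $K$ with a monomial order, let $g_t(I)$ be the number of minimal generators of $\ini(I)$ of degree at most $t$. This is the number of elements of degree at most $t$ in the reduced Gr\"obner basis. For a list $\bd=(d_1,\ldots,d_n)$ with $2\leq d_1\leq\cdots\leq d_n$, let $\Gamma_t(\bd)$ be the maximum of $g_t(I)$ over all polynomial rings, all monomial orders, and all ideals generated by forms of degrees $d_1,\ldots,d_n$. The maximum is attained by a regular sequence (Lemma~\ref{regseq}), so it measures a single shape. Call $\bd$ \emph{rich} if $n\geq2$, $d_n\geq3$, and $\bd$ is neither $(3,3)$ nor a list $(2,\ldots,2,3)$ with $n\leq38$. For example, $(3,3,3)$ and $(2,4)$ are rich. We prove the following.
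\begin{enumerate}[(1)]
\item If $\bd$ is rich, then $2^{2^{t/3}}\leq\Gamma_t(\bd)\leq n^{2^{t-1}}$ for all $t\gg0$ (Corollary~\ref{double}).
\item For $n$ quadrics, $\Gamma_t\leq(n+1)^{t^3}$ (Theorem~\ref{upper}). There is an absolute constant $c>0$ such that $\Gamma_t\geq n^{ct^2}$ for $n\geq38$ and $t\geq6$ (Theorem~\ref{lower}).
\item For two quadrics, $\Gamma_t=4$ for all $t\geq4$ (Theorem~\ref{two}).
\end{enumerate}

Statement (1) comes from a universality result, Theorem~\ref{universal}. Let $J$ be \emph{any} ideal generated by $m$ quadrics, with any monomial order. Then there is an ideal $I$ generated by a regular sequence of three cubics, in more variables, such that each minimal generator of $\ini(J)$ becomes a minimal generator of $\ini(I)$ after multiplication by a monomial of degree $O(\log\log m)$ in the new variables. This may be compared with the theorem of Bruns \cite{Br} that three-generated ideals exhibit essentially all free resolutions. Stillman's conjecture forces the degrees of the three generators in Bruns's theorem to grow. For Gr\"obner bases they can all be three.

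Several ingredients have antecedents. Lemma~\ref{top} is a version for modules of Green's partial elimination ideals \cite{Gr}; see also \cite{CS}. The idea of storing many forms as coefficients of a single form, to be recovered with the help of nilpotent variables, is taken from \cite{BMN, Mc}. The modules in \S\ref{scroll} are quotients of familiar modules on rational normal scrolls. The sorting of variables in Discussion~\ref{layers} resembles the standard form for quadrics in \cite{AH1}. Statement (3) is closely related to the description, by Avritzer and Vainsencher \cite{AV}, of the limits of intersections of two quadrics. We include a direct proof of it, and regard (1) and (2) as the main results.

We do not close the gap between $t^2$ and $t^3$ in (2). We also do not determine the growth for the finitely many lists with $n\geq2$ and $d_n\geq3$ that are not rich, and we give no lower bound for $3\leq n\leq37$ quadrics. Our lower bounds use special coordinates and block orders.

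\begin{notation}
All ideals and submodules are graded. We may therefore assume that every monomial order compares total degrees first. A form of a given degree is allowed to be zero. Tensor products are taken over $K$, and $\log$ means $\log_2$. We use the standard facts about Gr\"obner bases in \cite[Ch.~15]{Ei}.
\end{notation}

\section{Corners and simulation}\label{corners}

Our constructions pass through submodules of free modules, and we need a notion of initial module that does not depend on a basis.

\begin{notation}\label{cornerdef}
Let $S$ be a polynomial ring with a monomial order, let $E$ be a finite-dimensional vector space placed in degree $0$, and let $U\inc E\otimes S$ be a submodule. For a monomial $w$, let $U_w$ be the subspace of all $v\in E$ such that $U$ contains a homogeneous element
$$v\otimes w+(\text{terms whose monomials are smaller than }w).$$
If $w$ divides $w'$, then $U_w\inc U_{w'}$. We call $w$ a \emph{corner} of $U$ if
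$$U_w\neq\sum_{y\mid w}U_{w/y},$$
where $y$ runs through the variables dividing $w$. The corners of an ideal $I$ are the minimal generators of $\ini(I)$. If $E=E_1\oplus E_2$ and $U=U_1\oplus U_2$ with $U_i\inc E_i\otimes S$, then $U_w=(U_1)_w\oplus(U_2)_w$. Hence the corners of $U_1$ are corners of $U$.
\end{notation}

\begin{definition}
Let $U$ be as above, and let $R$ be obtained from $S$ by adjoining new variables. A submodule $U^*\inc E^*\otimes R$ \emph{simulates $U$ with shift $s$} if there is a monomial order on $R$, extending the one on $S$, with the following property. For every corner $w$ of $U$ there is a monomial $\nu$ in the new variables, of degree at most $s$, such that $\nu w$ is a corner of $U^*$.
\end{definition}

Simulations can be composed, and the shifts add. Distinct corners $w$ give distinct corners $\nu w$. Thus, if an ideal $I$ simulates $U$ with shift $s$, then $g_{t+s}(I)$ is at least the number of corners of $U$ of degree at most $t$.

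\begin{lemma}\label{top}
Let $P$ be a polynomial ring in new variables and let $R=P\otimes S$. Let $M=(E\otimes P)/W$ be a graded $P$-module with $M_j=0$ for $j>s$. Let $f_1,\ldots,f_n$ be forms in $R$, and let $U\inc E\otimes R$ be generated by $W$ and the $f_i(E\otimes R)$. Let $U'\inc M_s\otimes S$ be the $S$-submodule generated by the components in $M_s\otimes S$ of the elements $f_i\,\xi\in M\otimes S$, where $\xi\in M$ is homogeneous. Then $U$ simulates $U'$ with shift $s$.
\end{lemma}

\begin{proof}
Order the monomials of $R$ first by total degree, then by degree in the variables of $P$, then by their parts in $S$, and finally by their parts in $P$, using any monomial order on $P$.

Let $\wt U\inc(E\otimes P_s)\otimes S$ consist of the components of $P$-degree $s$ of the elements of $U$. It is the inverse image of $U'$. Hence $\wt U_w$ is the inverse image of $U'_w$ for each $w$, and every corner of $U'$ is a corner of $\wt U$. Since $U$ contains all terms of $P$-degree greater than $s$, each element of $\wt U$ is the part of highest $P$-degree of an element of $U$. By the choice of order, for monomials $\nu\in P_s$ and $w\in S$ we therefore have
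$$(*)\qquad U_{\nu w}=\{v\in E:\ \wt U_w\text{ contains some }v\otimes\nu+(\text{smaller terms})\}.$$

Let $w$ be a corner of $\wt U$, and put $Z=\sum_{y\mid w}\wt U_{w/y}$. Choose an element of $\wt U_w$ outside $Z$ whose leading monomial $\nu$ is as small as possible, and let $v\in E$ be the coefficient of $\nu$. Then $v\in U_{\nu w}$. Moreover, $v$ is not in $Z'=\sum_{y\mid w}U_{\nu w/y}$, for otherwise $(*)$ would allow us to cancel $v\otimes\nu$ by subtracting an element of $Z$.

Now let $\nu'$ be a divisor of $\nu$, minimal under divisibility, such that $U_{\nu'w}\not\inc Z'$. If $x$ is a variable dividing $\nu'$, then $U_{\nu'w/x}\inc Z'$ by minimality. If $y$ is a variable dividing $w$, then $U_{\nu'w/y}\inc U_{\nu w/y}\inc Z'$. Hence $\nu'w$ is a corner of $U$.
\end{proof}

\begin{corollary}\label{monic}
Let $x$ be a new variable, let $e\geq2$, and let $F_l=\sum_{i=0}^{e-1}x^ic_{l,i}$ be forms, $1\leq l\leq k$, with $c_{l,i}\in S$. Then $(x^e,F_1,\ldots,F_k)$ simulates the ideal generated by all the $c_{l,i}$ with shift $e-1$.
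\end{corollary}

\begin{proof}
Apply Lemma~\ref{top} to $M=K[x]/(x^e)$. The top component of $x^{e-1-i}F_l$ is $x^{e-1}c_{l,i}$.
\end{proof}

\begin{lemma}\label{regseq}
Let $I=(f_1,\ldots,f_n)\inc S$ with $f_i$ of degree $d_i$, and let $p_1,\ldots,p_n$ be new variables. Then the forms $f_i+p_i^{d_i}$ are a regular sequence, and the ideal $I^+$ that they generate simulates $I$ with shift $0$.
\end{lemma}

\begin{proof}
The quotient by $I^+$ is module-finite over $S$, so $I^+$ has height $n$. Among monomials of the same total degree, declare those of lower degree in the $p_i$ to be larger. Break ties by the part in $S$, and then by any monomial order in the $p_i$. Setting the $p_i$ equal to $0$ maps $I^+$ onto $I$. It follows that a monomial of $S$ lies in $\ini(I^+)$ if and only if it lies in $\ini(I)$.
\end{proof}

We also record a crude form of the doubly exponential upper bound.

\begin{proposition}\label{crude}
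If $I$ is generated by $n$ forms of positive degree, then $g_t(I)\leq n^{2^{t-1}}$ for all $t\geq1$.
\end{proposition}

\begin{proof}
Run Buchberger's algorithm degree by degree. Each given form and each S-polynomial contributes at most one basis element, and the S-polynomials of degree at most $t+1$ come from pairs of elements of degree at most $t$. Hence $g_1\leq n$ and $g_{t+1}\leq n+\binom{g_t}{2}$. The result follows by induction.
\end{proof}

\section{Scroll modules}\label{scroll}

To get much out of Lemma~\ref{top}, we want a module $M$ that has few generators, few relations and small top degree, but whose last two components are linked by a large pairing.

\begin{notation}
Let $\rho\geq1$ and $h\geq2$. Let $P$ be the polynomial ring in the variables $z_{a,i}$, where $0\leq a\leq\rho$ and $0\leq i\leq h-1$. Let $M(\rho,h)$ be the $P$-module with generators $u_0,u_1,u_2$ of degree $0$ and, for each $a$, the relations
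$$u_jz_{a,i+1}=u_{j+1}z_{a,i}\quad(j=0,1,\ \ 0\leq i\leq h-2),\qquad u_0z_{a,0}=0,\qquad u_2z_{a,h-1}=0.$$
There are $2(\rho+1)h$ relations, all of degree one.
\end{notation}

\begin{lemma}\label{gadget}
Let $M=M(\rho,h)$. Then $M_d=0$ for $d\geq3$. The space $M_2$ has a basis $\omega_{ab}=\omega_{ba}$, where $0\leq a\leq b\leq\rho$, and $M_1$ has a basis $e_{b,i}$, where $0\leq b\leq\rho$ and $0\leq i\leq h-1$, such that
$$z_{a,i'}\,e_{b,i}=\begin{cases}\omega_{ab}&\text{if }i'=i,\\0&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
Let $d\geq1$. Say that $u_jz_{a_1,i_1}\cdots z_{a_d,i_d}$ has \emph{type} the multiset $\{a_1,\ldots,a_d\}$ and \emph{weight} $j+i_1+\cdots+i_d$. A binomial relation preserves the type and moves one unit between $j$ and one of the $i_l$. Two such moves transfer a unit from $i_l$ to $i_{l'}$: if $j<2$ we first move a unit from $i_l$ to $j$, and if $j=2$ we first move a unit from $j$ to $i_{l'}$. Hence the binomial relations identify two monomials exactly when they have the same type and weight.

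The space $M_d$ has a basis consisting of the classes that contain no multiple of any $u_0z_{a,0}$ or $u_2z_{a,h-1}$. A class contains a multiple of the first kind if and only if its weight is at most $(d-1)(h-1)$. It contains one of the second kind if and only if its weight is at least $h+1$. The surviving weights are therefore $1,\ldots,h$ when $d=1$, only $h$ when $d=2$, and none when $d\geq3$. Let $e_{b,i}$ be the class of type $\{b\}$ and weight $h-i$, and let $\omega_{ab}$ be the class of type $\{a,b\}$ and weight $h$.
\end{proof}

\begin{notation}
Let $\cC_\rho(r,m,k)$ be the class of submodules of $K^\rho\otimes S$, for any polynomial ring $S$ with any monomial order, that are generated by $r$ elements of degree one together with $K^\rho\otimes\mathfrak a$, where $\mathfrak a$ is an ideal generated by $m$ quadrics and $k$ cubics. Because generators may be zero, the class grows with $r$, $m$ and $k$.
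\end{notation}

The next result is the main step. Each quadric can carry $h$ linear relations, and each cubic can carry $h$ quadrics. Neither is used up in the process.

\begin{proposition}\label{key}
Let $h\geq2$. Every member of $\cC_\rho(mh,\,m+kh,\,k)$ is simulated with shift $2$ by a member of $\cC_3(2(\rho+1)h,\,m,\,k)$, using $(\rho+1)h$ new variables.
\end{proposition}

\begin{proof}
Let $\eps_1,\ldots,\eps_\rho$ be the basis of $K^\rho$. Index the data of the given submodule by $1\leq j\leq m$, $1\leq l\leq k$ and $0\leq i\leq h-1$. Its generators of degree one are $\sum_{a=1}^\rho\eps_a\ell_{j,i,a}$, its quadrics are $q_j$ and $q_{l,i}$, and its cubics are $c_l$. Apply Lemma~\ref{top} to $M=M(\rho,h)$ and the forms
$$f_j=q_j+\sum_{a=1}^\rho\sum_iz_{a,i}\,\ell_{j,i,a},\qquad F_l=c_l+\sum_iz_{0,i}\,q_{l,i}.$$
The resulting $U$ is in $\cC_3(2(\rho+1)h,m,k)$.

These forms have degree at most one in the $z_{a,i}$, so their products with $M_0$ have no component in $M_2\otimes S$. Their products with $M_2$ give $M_2\otimes q_j$ and $M_2\otimes c_l$. By Lemma~\ref{gadget}, their products with $e_{b,i}$ give
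$$\sum_{a=1}^\rho\omega_{ab}\,\ell_{j,i,a}\qquad\text{and}\qquad\omega_{0b}\,q_{l,i}.$$
Let $E_1$ be the span of $\omega_{01},\ldots,\omega_{0\rho}$, and let $E_2$ be the span of the other $\omega_{ab}$. The first displayed element lies in $E_1\otimes S$ if $b=0$ and in $E_2\otimes S$ otherwise. For the second, the roles are reversed. Hence $U'=U_1\oplus U_2$ with $U_\alpha\inc E_\alpha\otimes S$. If we identify $\omega_{0a}$ with $\eps_a$, then $U_1$ is the given submodule. Its corners are corners of $U'$, by Notation~\ref{cornerdef}.
\end{proof}

\begin{corollary}\label{iterate}
Let $k\geq0$, $m_0\geq16$ and $h_0=2$, and define
$$m_{j+1}=m_j+kh_j,\qquad h_{j+1}=\lfloor m_jh_j/8\rfloor.$$
Every member of $\cC_3(8h_j,m_j,k)$ is simulated with shift $2j+1$ by an ideal generated by $m_0+22$ quadrics and $k$ cubics, using $3+4(h_0+\cdots+h_{j-1})$ new variables.
\end{corollary}

\begin{proof}
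Proposition~\ref{key} with $\rho=3$ reduces the case $j+1$ to the case $j$. For $j=0$, regard the basis of $K^3$ as three new variables $u_0,u_1,u_2$. The $16$ generators of degree one then become quadrics. Take the ideal generated by these, the $6$ monomials of degree two in the $u_a$, and $\mathfrak a$. By Lemma~\ref{top} for $M=K[u_0,u_1,u_2]/(u_0,u_1,u_2)^2$, it simulates the given submodule with shift $1$.
\end{proof}

\section{The case where some degree is at least three}\label{cubic}

\begin{discussion}\label{dominate}
Say that a list of degrees $\bd$ \emph{dominates} $\bd'$ if, for some constant $C$, every ideal generated by forms of degrees $\bd'$ is simulated with shift $C$, using at most $C$ new variables, by an ideal generated by forms of degrees $\bd$. This relation is transitive, and a list dominates its sublists. Write $2^{[m]}$ for $m$ copies of $2$. We claim that \emph{every rich list dominates $(2^{[38]},3)$}.

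By Corollary~\ref{monic}, $(e,a_1,\ldots,a_k)$ dominates $(a_1,a_1-1,\ldots,a_k,a_k-1)$ if $e\geq2$, and $(e,a)$ dominates $(a,a-1,a-2)$ if $e\geq3$ and $a\geq4$. In particular, $(2^{[m]},3,3)$ dominates $(2^{[m+1]},3,3)$ for $m\geq1$, and $(e,3,3)$ dominates $(2,2,3,3)$ for $e\geq2$. So the claim holds for $(e,3,3)$.

If $e\geq2$, $a\geq4$ and $b\geq3$, then $(e,a,b)$ dominates $(b-1,a-1,b)$. By induction on $a+b$, the claim holds for all $(e,a,b)$ with $e\geq2$ and $a,b\geq3$. It then holds for $(e,a)$ with $e\geq3$ and $a\geq4$, and also for $(2,a)$ with $a\geq4$, since that list dominates $(a-1,a)$. Every rich list contains one of the lists just treated, or contains $(2^{[38]},3)$ itself.
\end{discussion}

\begin{theorem}\label{universal}
Let $\bd$ be rich. There is a constant $C$, depending only on $\bd$, with the following property. Let $J$ be an ideal generated by $m\geq2$ quadrics in a polynomial ring with any monomial order. Then there is a regular sequence of forms of degrees $\bd$, in at most $12m+C$ additional variables, whose ideal simulates $J$ with shift at most
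$$2.9\,\log\log m+C.$$
\end{theorem}

\begin{proof}
By Discussion~\ref{dominate} and Lemma~\ref{regseq}, it suffices to simulate $J$ by an ideal generated by $38$ quadrics and one cubic. Use Corollary~\ref{iterate} with $k=1$ and $m_0=16$. Then $h_{j+1}\geq2h_j$ for all $j$, and $h_0,\ldots,h_4$ are $2,4,9,24,93$.

Put $\eta_j=\lfloor h_j/8\rfloor$. Since $m_{j+1}\geq h_j$, we have $h_{j+2}\geq8\eta_j\eta_{j+1}$, and so $\eta_{j+2}\geq\eta_j\eta_{j+1}$. Let $\phi=(1+\sqrt5)/2$. From $\eta_3=3$, $\eta_4=11$ and $\phi^2=\phi+1$, we get
$$h_j\geq\eta_j\geq2^{\phi^{\,j-3}}\qquad(j\geq3).$$

Let $j$ be the least index with $m_j+h_j\geq m$. Then $j\leq4+(\log\log m)/\log\phi$. Put $h=\min(h_j,m)$, so that $m_j+h\geq m$. The module $K^3\otimes J$ has the same corners as $J$ and belongs to $\cC_3(m_jh,m_j+h,1)$. By Proposition~\ref{key} it is simulated with shift $2$ by a member of $\cC_3(8h_j,m_j,1)$. By Corollary~\ref{iterate}, that member is simulated with shift $2j+1$ by an ideal generated by $38$ quadrics and one cubic. As $2/\log\phi<2.9$, the total shift is at most $2.9\log\log m+11$.

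Finally, $h_i<m$ for $i<j$, so that $h_0+\cdots+h_{j-1}\leq2m$. The number of new variables is therefore at most $4h+3+8m\leq12m+3$.
\end{proof}

\begin{corollary}\label{double}
If $\bd=(d_1,\ldots,d_n)$ is rich, then for all $t\gg0$,
$$2^{2^{t/3}}\leq\Gamma_t(\bd)\leq n^{2^{t-1}}.$$
\end{corollary}

\begin{proof}
The upper bound is Proposition~\ref{crude}. For the lower bound, apply Theorem~\ref{universal} to $J=(y_1^2,\ldots,y_m^2)$ with $m=\lceil2^{2^{t/3}}\rceil$. The shift is at most $t-2$ when $t$ is large.
\end{proof}

\begin{remark}
The shift in Theorem~\ref{universal} is optimal up to the factor $2.9$. Indeed, if an ideal with $n$ generators simulates $(y_1^2,\ldots,y_m^2)$ with shift $s$, then $m\leq n^{2^{s+1}}$ by Proposition~\ref{crude}.
\end{remark}

The theorem also transfers other kinds of bad behavior to complete intersections of a fixed type.

\begin{corollary}
If $\bd$ is rich, there is $c>0$ such that for all $N\gg0$ some regular sequence of degrees $\bd$ in $N$ variables has, for some monomial order, an element of degree at least $2^{2^{cN}}$ in its reduced Gr\"obner basis.
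\end{corollary}

\begin{proof}
Building on \cite{MM}, Koh \cite{Ko} constructs for every $r\geq2$ an ideal with a minimal first syzygy of degree at least $2^{2^{r-1}}$ which, after a linear generator is factored out, is generated by $O(r)$ quadrics in $O(r)$ variables. Every initial ideal of it has a minimal first syzygy of the same degree, and hence a minimal generator of at least half that degree. Apply Theorem~\ref{universal}, and adjoin unused variables if necessary.
\end{proof}

\section{The case of quadratic forms}\label{quadrics}

We now show that quadrics alone cannot produce doubly exponential growth. The first step places the Gr\"obner basis inside a small subalgebra.

\begin{lemma}\label{subalg}
Let $I=(f_1,\ldots,f_n)$, let $A$ be a set of variables, and let $D'$ be a graded subalgebra of the polynomial ring in the remaining variables. Suppose that $D=K[A]\otimes D'$ contains the forms $f_i$, and that all minimal generators of $\ini(I)$ of degree less than $s$ lie in $K[A]$. Then every minimal generator of $\ini(I)$ of degree at most $s$ is the leading monomial of a form in $I\cap D$.
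\end{lemma}

\begin{proof}
By induction on $s$, there are monic forms $p_1,\ldots,p_k\in I\cap D$ whose leading monomials are the minimal generators of degree less than $s$. Call a monomial \emph{reducible} if some $\ini(p_i)$ divides it. This depends only on its part in $K[A]$.

Let $F\in D$ be a form, and write $F=\sum\nu c_\nu$, where $\nu$ runs through the monomials of $K[A]$ and $c_\nu\in D'$. If $F$ has reducible monomials, the largest one is $\nu\ini(c_\nu)$ for some $\nu=\nu'\ini(p_i)$. Then $F-\nu'c_\nu p_i$ lies in $D$, and its reducible monomials are all smaller. Repeating this, we divide $F$ by the $p_i$ and obtain a remainder that lies in $D$ and has no reducible monomial.

The S-polynomials of the $p_i$ lie in $D$. Let $V\inc I\cap D$ be the span of the remainders of those S-polynomials and those $f_i$ that have degree $s$. Adjoin to the $p_i$ a basis of $V$ with distinct leading monomials. The enlarged set generates $I$ through degree $s$ and satisfies Buchberger's criterion through degree $s$. So every minimal generator of $\ini(I)$ of degree $s$ is the leading monomial of an element of $V$.
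\end{proof}

\begin{discussion}\label{layers}
Let $I=(f_1,\ldots,f_n)$ be generated by quadrics, and fix $t\geq2$. A substitution that adds to each variable a linear combination of smaller variables preserves the leading monomial of every polynomial, and so does not change $\ini(I)$. Using such substitutions, we construct disjoint sets of variables $B_1,B_2,\ldots$, which we call \emph{layers}. Put $B_0=A_0=\emptyset$ and $A_k=B_1\cup\cdots\cup B_k$, and let $f_{j,k}$ be obtained from $f_j$ by setting the variables of $A_k$ equal to $0$. For every $k\geq0$ we shall have:
\begin{enumerate}[(a)]
\item if a monomial of some $f_j$ involves a variable of $B_k$, it lies in $K[A_{k+1}]$;
\item the leading monomial of every nonzero form of degree at most $t$ in the algebra $K[f_{1,k},\ldots,f_{n,k}]$ lies in $K[B_{k+1}]$;
\item $|B_{k+1}|\leq n|B_k|+t(n+1)^{t/2}$.
\end{enumerate}

Suppose that $B_1,\ldots,B_k$ have been chosen. For $x\in B_k$, the terms of $f_j$ that involve $x$ and a variable outside $A_k$ add up to $x\ell_{x,j}$, where $\ell_{x,j}$ is a linear form in the variables outside $A_k$. The $\ell_{x,j}$ span a space of dimension at most $n|B_k|$. Its reduced echelon basis consists of forms $y+r_y$, where $r_y$ involves only variables that are smaller than $y$, lie outside $A_k$, and are not among the leading variables $y$. Make the substitution $y\mapsto y-r_y$. The $\ell_{x,j}$ now involve only the leading variables $y$.

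Let $B_{k+1}$ consist of these variables $y$ together with all variables that divide a leading monomial as in (b). There are at most $(n+1)^{t/2}$ such monomials, since this bounds the number of products of at most $t/2$ of the $f_{j,k}$. This gives (a), (b) and (c) for $k$.

The substitution fixes $A_k$ and takes the other variables to linear forms in the other variables. So it does not disturb (a) for smaller indices. For $k'\leq k$ it commutes with setting the variables of $A_{k'}$ equal to $0$, so it does not disturb (b) either. Only finitely many layers will be needed.
\end{discussion}

\begin{theorem}\label{upper}
Let $I$ be generated by $n\geq2$ quadrics, in any number of variables and with any monomial order, and let $t\geq2$. Then the minimal generators of $\ini(I)$ of degree at most $t$ involve fewer than $(n+1)^{t^2}$ variables. Consequently,
$$g_t(I)\leq(n+1)^{t^3}.$$
\end{theorem}

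\begin{proof}
Use the layers of Discussion~\ref{layers}. By (b) with $k=0$, the generators of degree $2$ lie in $K[A_1]$. Let $3\leq s\leq t$, and suppose that the generators of degree less than $s$ lie in $K[A_m]$. We claim that those of degree $s$ lie in $K[A_{m+s+1}]$.

By (a), $f_j-f_{j,m}\in K[A_{m+1}]$. Hence
$$D=K[A_m]\otimes K[B_{m+1},f_{1,m},\ldots,f_{n,m}]=K[A_{m+1},f_1,\ldots,f_n].$$
By Lemma~\ref{subalg}, a minimal generator $w$ of degree $s$ is the leading monomial of a form $F\in D$. If $w$ involves a variable from each of the $s$ layers $B_{m+1},\ldots,B_{m+s}$, then $w\in K[A_{m+s}]$. Otherwise, choose $k$ with $m+1\leq k\leq m+s$ such that $w$ involves no variable of $B_k$, and set the variables of $B_k$ equal to $0$.

By (a), this takes $f_j$ to $f_{j,k}$ plus an element of $K[A_{k-1}]$. It takes $K[A_{m+1}]$ into $K[A_{k-1}]$. So it takes $F$ to a form
$$\overline F\in K[A_{k-1}]\otimes K[f_{1,k},\ldots,f_{n,k}],$$
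and the leading monomial of $\overline F$ is still $w$. Write $w=w'w''$, where $w'\in K[A_{k-1}]$ and $w''$ involves only variables outside $A_k$. The coefficient of $w'$ in $\overline F$ is a form in $K[f_{1,k},\ldots,f_{n,k}]$ with leading monomial $w''$. By (b), $w''\in K[B_{k+1}]$. Thus $w\in K[A_{k+1}]$, and the claim follows.

By induction, all generators of degree at most $t$ lie in $K[A_\mu]$, where
$$\mu=1+\sum_{s=3}^t(s+1)=\frac{t^2+3t}{2}-4.$$
Since $t\leq3^{t/2}$, (c) gives $|A_{k+1}|\leq(n+1)|A_k|+(n+1)^t$. Hence $|A_\mu|<(n+1)^{\mu+t}$. Moreover, $\mu+t\leq t^2$, because $t^2-5t+8>0$. Finally, there are at most $(|A_\mu|+1)^t$ monomials of degree at most $t$ in these variables.
\end{proof}

The following consequence does not mention a monomial order.

\begin{corollary}
If $I\inc R$ is generated by $n\geq2$ quadrics, then its graded Betti numbers satisfy $\beta_{i,j}(R/I)\leq(n+1)^{j^3}$ for all $i$ and all $j\geq2$.
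\end{corollary}

\begin{proof}
We have $\beta_{i,j}(R/I)\leq\beta_{i,j}(R/\ini(I))$. The right side depends only on the generators of degree at most $j$, which involve $v<(n+1)^{j^2}$ variables. Computing with the Koszul complex on these variables bounds it by $v^i\cdot v^{j-i}$.
\end{proof}

We turn to the lower bound, for which we need a module with many corners.

\begin{lemma}\label{minors}
Let $1\leq\rho\leq r$, and let $U\inc K^\rho\otimes K[y_{a,i}]$ be generated by the columns $\sum_{a=1}^\rho\eps_ay_{a,i}$ of a generic $\rho\times r$ matrix. For a suitable monomial order, $U$ has at least $\binom r\rho$ corners of degree $\rho$.
\end{lemma}

\begin{proof}
Let $\delta_1,\ldots,\delta_\rho$ be the standard basis of $\mathbb Z^\rho$. Give $y_{a,i}$ multidegree $\delta_a$ and $\eps_a$ multidegree $-\delta_a$, so that $U$ is multigraded. Order monomials by total degree, then lexicographically by multidegree, and then by any monomial order. If $\Delta$ is a maximal minor, then $\eps_\rho\Delta\in U$ by Cramer's rule, so $\eps_\rho\in U_{\ini(\Delta)}$. The monomials $\ini(\Delta)$ are distinct. It therefore suffices to show that $U_w$ lies in the span of $\eps_1,\ldots,\eps_{\rho-1}$ whenever $w$ has degree $\rho-1$.

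Suppose not. Take an element of $U$ with leading monomial $w$ in which the term $\eps_\rho w$ occurs, and pass to the multigraded component containing that term. A term $\eps_aw'$ of this component with $a<\rho$ would have $w'>w$. So the component is $\eps_\rho p$, where $p\neq0$ is multihomogeneous of total degree $\rho-1$. In particular, $p$ involves no variable from some row $a$.

If $a=\rho$, send $\eps_\rho$ to $1$, and send the other $\eps_b$ and all $y_{\rho,i}$ to $0$. If $a<\rho$, send $\eps_\rho$ to $1$, $\eps_a$ to $-1$, the other $\eps_b$ to $0$, and $y_{\rho,i}$ to $y_{a,i}$. In both cases $U$ goes to $0$ while $\eps_\rho p$ does not, a contradiction.
\end{proof}

\begin{theorem}\label{lower}
Let $n\geq38$ and $t\geq6$. Put $q=\lfloor(n-22)/8\rfloor$ and $j=\lfloor t/3\rfloor-1$. Then there is a regular sequence of $n$ quadrics whose ideal $I$ satisfies $g_t(I)\geq q^{j^2/2}$ for some monomial order. In particular, $\Gamma_t(2^{[n]})\geq n^{ct^2}$ for an absolute constant $c>0$.
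\end{theorem}

\begin{proof}
Use Corollary~\ref{iterate} with $k=0$ and $m_0=n-22$. Then $m_j=m_0\geq8q$ and $h_j\geq2q^j$, where $q\geq2$. Put
$$\rho=j,\qquad h=\lfloor4h_j/(j+1)\rfloor,\qquad r=m_0h.$$
Since $q^j\geq j+1$, we have $h\geq4q^j/(j+1)\geq4$. Hence
$$\frac r\rho\geq\frac{64\,q^j}{j(j+1)}\geq q^{j/2}.$$
The module of Lemma~\ref{minors} lies in $\cC_\rho(m_0h,m_0,0)$, and $2(\rho+1)h\leq8h_j$. By Proposition~\ref{key}, Corollary~\ref{iterate} and Lemma~\ref{regseq}, it is simulated with shift $2j+3$ by an ideal $I$ generated by a regular sequence of $n$ quadrics. As $\rho+2j+3\leq t$, we obtain
$$g_t(I)\geq\binom r\rho\geq(r/\rho)^\rho\geq q^{j^2/2}.$$
The last assertion follows from $j\geq t/8$ and $q\geq n^{1/6}$.
\end{proof}

\section{The case of two quadratic forms}\label{twoq}

We end with the example in which the Hamilton numbers appear. Here the lex bound is exact through degree four, and no Gr\"obner basis goes beyond that degree.

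\begin{theorem}\label{two}
If $I$ is generated by two quadrics, then for every monomial order $\ini(I)$ has at most four minimal generators, all of degree at most four. Moreover, $\Gamma_t(2,2)=4$ for $t\geq4$.
\end{theorem}

\begin{proof}
If the two quadrics have a common factor, then $I$ is principal or is a linear form times an ideal generated by two linear forms, and $\ini(I)$ has at most two generators. So assume that they are a regular sequence, and put $J=\ini(I)$.

For an ideal $J'$ of the polynomial ring $R$ in $N$ variables, let $\kappa(J')$ be the Hilbert series of $R/J'$ multiplied by $(1-T)^N$. Thus $\kappa(J)=1-2T^2+T^4$. For a monomial $w$,
$$\kappa(J'+(w))=\kappa(J')-T^{\deg w}\kappa(J':w).$$
If $J'\inc J$ and the two agree in degrees less than $s$, then the coefficient of $T^s$ in $\kappa(J')-\kappa(J)$ is $\dim J_s/J'_s$. In particular, it is nonnegative. If $\kappa(J')=\kappa(J)$, then $J'=J$.

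If the two monomials in $J_2$ are relatively prime, they generate $J$. Otherwise they are $xa$ and $xb$ for variables $x,a,b$ with $a\neq b$. Since $\kappa(xa,xb)=1-2T^2+T^3$, there is exactly one cubic generator $c$. Let $J'=(xa,xb,c)$.

Suppose that $x$ does not divide $c$. Then $(xa,xb):c=x\bigl((a,b):c\bigr)$. If $c\notin(a,b)$, this ideal contains no linear form, and the coefficient of $T^4$ in $\kappa(J')-\kappa(J)$ is $-1$, which is impossible. So $c\in(a,b)$, the colon ideal is $(x)$, and $\kappa(J')=\kappa(J)$. Hence $J=J'$.

Suppose instead that $c=xm$. Then $(xa,xb):c=(a,b)$, so
$$\kappa(J')=1-2T^2+2T^4-T^5,$$
and there is exactly one quartic generator $w$. Choose generators of $I$ with leading monomials $xa$ and $xb$. Their resultant with respect to $x$ is a nonzero form in $I$ of degree at most four that does not involve $x$. Its leading monomial is not in $J'\inc(x)$, so it is $w$. Thus $x$ does not divide $w$, and $J':w=x\bigl((a,b,m):w\bigr)$. If $w\notin(a,b,m)$, the coefficient of $T^5$ in $\kappa(J'+(w))-\kappa(J)$ is $-1$, which is impossible. So $J':w=(x)$ and $\kappa(J'+(w))=\kappa(J)$. Hence $J=J'+(w)$.

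Four generators do occur. For lex order with $x>y>z$, the ideal $(x^2+y^2,\ xy+z^2)$ contains $xz^2-y^3$ and $y^4+z^4$, and its initial ideal is $(x^2,xy,xz^2,y^4)$.
\end{proof}

\end{document}
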